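# Coexistence in the spatial rock–paper–scissors model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the rock–paper–scissors particle system with fast stirring has a stationary distribution containing all three types, on $\mathbb Z$ and on $\mathbb Z^2$, for all positive invasion rates. On a torus, all three types survive for a time exponential in the volume. The same holds without stirring under weak selection, on $\mathbb Z^3$ with nearest neighbours and on $\mathbb Z^2$ with long range. The mean-field Lyapunov function of these models is exactly conserved. We show that noise and shear give it a strict drift in the spatial model.

## 1. The problem and the result

Each site of $\mathbb Z^d$ has a type in $\mathbb Z/3$. A site of type $j$ becomes type $i\ne j$ at rate $\lambda_{ij}\ge0$ times the fraction of its neighbours that have type $i$. This is the multitype biased voter model, or Silvertown's model. We assume cyclic dominance:
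$$\beta_i:=\lambda_{i,i-1}-\lambda_{i-1,i}>0\quad\text{for all }i.$$
The mean-field equilibrium is $\rho_i=\beta_{i-1}/(\beta_0+\beta_1+\beta_2)$. The rock–paper–scissors model is the case $\lambda_{i-1,i}=0$. *Coexistence* means that some stationary distribution is concentrated on configurations with infinitely many sites of each type.

**Previous results.** Durrett and Levin [7] observed coexistence in simulations. Proving it is Problem 7 of Durrett's Wald lecture [5], which also asks for a proof for at least some parameters. Coexistence in spatial rock–paper–scissors games is listed as open again in [6]. On $\mathbb Z$, with equal rates and no stirring, the system fluctuates [2] and clusters [8].

There are general coexistence theorems for fast stirring ([4], [5, Theorem 5]) and for weak selection in $d\ge3$ [3, 6]. They require the limiting equation to push densities away from the boundary. They do not apply here, because that equation has neutral periodic orbits arbitrarily close to the boundary. I know of no earlier coexistence theorem for this model, with or without stirring.

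**Setting.** We add a neutral mechanism of rate $\nu$, in one of three ways. Each has a large parameter $N$.

- **(A) Stirring.** Here $d\in\{1,2\}$, with nearest neighbours. The types at the ends of each edge are exchanged at rate $\nu$. Put $N=\nu^{d/2}$.
- **(B) Weak selection in the plane.** Here $d=2$, and the neighbours of $x$ are the $y$ with $0<|y-x|_\infty\le R$. Each site copies a uniform neighbour at rate $\nu\in[R^4,R^{10}]$. Put $N=R^2$.
- **(C) Weak selection in space.** Here $d=3$, with nearest neighbours. Each site copies a uniform neighbour at rate $\nu$. Put $N=\nu^{1/2}$.

Cases (B) and (C) have no stirring. They are exactly Silvertown's model with rates $\nu+\lambda_{ij}$.

**Theorem.** Fix rates $\lambda_{ij}$ with all $\beta_i>0$. In each of (A), (B), (C), the following hold for all sufficiently large $N$.

1. There is coexistence, in a translation-invariant stationary distribution. These distributions can be chosen so that their densities tend to $\rho$ as $N\to\infty$.
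2. There is $c>0$, depending on all the parameters, with the following property. For all large $n$, start the process on $(\mathbb Z/n)^d$ from independent uniform types. With probability at least $1-e^{-cn^d}$, all three types survive until time $e^{cn^d}$.

This settles the fast-stirring form of Durrett's problem for all invasion rates, and it gives unstirred Silvertown models that coexist. The problem as literally posed has $\nu=0$, and that case is not settled here.

**Method.** We use the idea of Friedrich, Göbel, Klodt, Krejca and Pappik [9] for the SIRS process. They build a potential from the mean-field Volterra terms $x-x^*-x^*\log(x/x^*)$. They repair its vanishing drift on a band of values, in a way that is robust to outside influence. They then apply a negative-drift theorem based on Hajek's [10].

We use the function
$$g(u)=\prod_i(u^i)^{\rho_i}.$$
On the simplex, $\log(g(\rho)/g(u))$ is exactly the sum of the three Volterra terms. Its mean-field drift vanishes everywhere, and we repair this by looking over a long time window. Noise creates small spatial differences in amplitude. The period depends on the amplitude, so these become much larger differences in phase. Mixing different phases then increases the concave function $g$. Abta, Schiffer and Shnerb [1] proposed this mechanism heuristically for predator–prey patches.

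## 2. Preliminaries

### The mean-field flow

Identify the types with the vertices of the simplex $\Sigma\subset\mathbb R^3$, and write $\eta_t(x)\in\Sigma$ for the process. Put $q=1$ in (A) and (B). In (C), let $q>0$ be the probability that two independent simple random walks started at neighbours never meet. Let $\Phi_t$ be the flow on $\Sigma$ of
$$f^i(u)=q\,u^i(\beta_iu^{i-1}-\beta_{i+1}u^{i+1}).$$

A direct computation gives $dg\cdot f=0$. The function $g$ is concave and Hölder with exponent $\rho_*=\min_i\rho_i$, and its unique maximum is at $\rho$. Its Hessian in direction $a$ is $-g(u)$ times the variance of $a^i/u^i$ under $\rho$. This is negative definite on the tangent plane at interior points.

For $0<b<g(\rho)$, the curve $\{g=b\}$ is a periodic orbit. Its frequency $\omega(b)$ is analytic in $b$. It tends to $0$ as $b\to0$, because the orbit approaches the fixed vertices. So $\omega'\ne0$ off a discrete set.

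Fix $b$ and $\kappa>0$ with $\omega'\ne0$ on $[b-6\kappa,b+6\kappa]\subset(0,g(\rho))$. The annulus $\mathcal A=\{|g-b|\le6\kappa\}$ has smooth coordinates $(g,\alpha)$, with $\alpha\in\mathbb R/\mathbb Z$ and $d\alpha\cdot f=\omega(g)$. By concavity and compactness,
$$c|v-w|^2\le g(w)+dg(w)(v-w)-g(v)\le C|v-w|^2\qquad(v\in\Sigma,\ g(w)\ge b-6\kappa).\tag{1}$$

Rescaling time does not change $g$, $b$ or $\kappa$. It changes $N$ and the constraint in (B) only by constant factors. We may therefore assume that $\Lambda=\sum\lambda_{ij}$ is at most $1/8$ and is small in terms of $\rho,b,\kappa$.

### Conventions

Constants $c,C>0$ depend only on $\lambda,b,\kappa$, and $N$ is large. All estimates are uniform in sites and initial configurations.

A quantity is *negligible* if it is $O(N^{-p})$ for every $p$. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability. We write $Z\prec a$ if, for each $\delta>0$, $|Z|\le N^\delta a$ w.o.p. The natural filtration is $\mathcal F_t$.

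### The lattice equation

Let $\bar v(x)$ be the average of $v$ over the neighbours of $x$. Put $\mathcal Lv=2d\nu(\bar v-v)$ in (A), and $\mathcal Lv=\nu(\bar v-v)$ otherwise. Let $P_t=e^{t\mathcal L}$, with kernel $p_t$, and write $P=P_1$. We use the standard random walk bounds
$$\text{(A), (C):}\qquad \|p_t\|_\infty\le C(1+\nu t)^{-d/2},\qquad \|\nabla p_t\|_1\le C(1+\nu t)^{-1/2},$$
$$\text{(B):}\qquad p_t(x)\le e^{-\nu t}1_{x=0}+\frac{C}{R^2(1+\nu t)},\qquad \|\bar p_t-p_t\|_1\le C(1+\nu t)^{-1/2},$$
together with their consequences under $p_{2t}=p_t*p_t$.

Let $S_t$ be the solution operator of $\partial_tv=\mathcal Lv+f(v)$ on $\Sigma$-valued fields, and write $S=S_1$.

We also need *tilted* processes. In these, $\lambda_{10}$ at site $y$ and time $t$ is replaced by $\lambda_{10}+\gamma(y,t)$, where $\gamma$ is continuous in $t$ and $\|\gamma\|_\infty=o(1)$. The equation then gains the term $\gamma f^*(v)$, where $f^*(u)=qu^0u^1(-1,1,0)$. We write $S_{s,t}$ for its solution operator from time $s$ to time $t$. The untilted process is the case $\gamma=0$.

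Define the local variance $V(u)=P|u|^2-|Pu|^2$.

**Lemma 1.** The following hold pointwise.

1. $g(S_tu)\ge P_tg(u)$.
2. If $v$ solves the tilted equation, $U_t=\Phi_tU_0$ and $t\le1$, then $P_{1-t}|v_t-U_t|^2\le C(P|v_0-U_0|^2+\|\gamma\|_\infty^2)$.
3. $|Su-\Phi_1(Pu)|\le C\Lambda V(u)$, with $C$ absolute.
4. $g(Su)\ge Pg(u)+cV(u)$ wherever $Pg(u)\ge b-6\kappa$.

*Proof.* Part 1 follows from Trotter's product formula, since $g$ is concave and $\Phi$-invariant.

For part 2, the difference $w=v-U$ satisfies $\partial_t|w|^2\le\mathcal L|w|^2+C|w|^2+C\|\gamma\|_\infty^2$, with $C$ absolute.

For part 3, fix $y$, take $U_0=Pu(y)$, and put $z_t=P_{1-t}(S_tu-U_t)(y)$. Then $z_0=0$, and part 2 gives $z'=Df(U_t)z+O(\Lambda V(u)(y))$. Apply Gronwall's inequality.

For part 4, (1) gives $g(Pu)\ge Pg(u)+cV(u)$. Part 3 gives $g(Su)\ge g(Pu)-C\Lambda V(u)$. These two constants do not depend on $\Lambda$, which is small. ∎

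## 3. Bias of order $1/N$ and noise of order $N^{-1/2}$

**Lemma 2.** Consider a tilted process with deterministic $\eta_0$, and put $v_t=S_{0,t}\eta_0$. For $1\le t\le2$,
$$|\mathbb E\eta_t(x)-v_t(x)|\le CN^{-1}\log^3N.$$

*Proof.* We use a hierarchy of correlation functions, in the spirit of [11]. For sites $\mathbf x=(x_1,\dots,x_k)$ and types $i_1,\dots,i_k$, let
$$G_t(\mathbf x)=\mathbb E\prod_a\eta_t^{i_a}(x_a).$$
We compare this with a function $F_t(\mathbf x)$. In (A) and (B) it is $\prod_av_t^{i_a}(x_a)$, and in (C) it is defined below. Let $E_k(t)\le1$ be the supremum of $|G_t-F_t|$ over all types and all tuples of at most $k$ distinct sites.

We claim that for $t\le2$,
$$E_k(t)\le Ck^6r(t)+2\Lambda k\int_0^tE_{k+1}(s)\,ds,\qquad r(t)=\min\{1,(Nt)^{-1}\}\log^2N.\tag{2}$$
Since $4\Lambda<1$, iterating (2) gives
$$E_1(t)\le Cr(t)+C\sum_{n\ge1}(n+1)^7(4\Lambda)^n\int_0^2r(s)\,ds,$$
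which proves the lemma.

We now prove (2). The reaction terms in $\partial_tG$ are $(k+1)$-point functions of total absolute weight at most $2\Lambda k$. Each involves some $x_a$ and a neighbour $y$ of $x_a$, carrying different types. When the $k+1$ sites are distinct, replacing $G$ by $F$ in these terms costs at most $2\Lambda kE_{k+1}$.

In each case we choose a Markov generator $\mathcal L_k$ on tuples. We call all other terms of $(\partial_t-\mathcal L_k)(G-F)$ the *source*. By Duhamel's formula, it suffices to bound the initial error and the source along the $\mathcal L_k$-chain. The source at time $s$ is averaged over the chain at time $t-s$. In (A) and (B) the initial error is zero.

**Case (A).** Let $\mathcal L_k$ generate $k$ labelled stirring particles. Duhamel's formula for $v$ gives
$$\|\nabla v_s\|_\infty\le C(1+\nu s)^{-1/2},\qquad \|\bar v_s-v_s\|_\infty\le \frac{C\log\nu}{1+\nu s}.$$
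On $F$, stirring and independent motion differ by at most $C\nu\|\nabla v_s\|_\infty^2$ for each adjacent pair. The source is therefore at most
$$\frac{Ck}{1+\nu s}\big(\log\nu+\nu\,\#\{\text{adjacent pairs}\}\big).$$

Liggett's inequality [12, Proposition VIII.1.7] says that a bounded symmetric positive definite function has no larger expectation under two stirring particles than under two independent walks. Apply it to $1_{x\sim y}+2d\,1_{x=y}$. It shows that a given pair is adjacent at time $t-s$ with probability at most $C(1+\nu(t-s))^{-d/2}$. Finally,
$$\int_0^t\frac{\nu\,ds}{(1+\nu s)(1+\nu(t-s))^{d/2}}\le \frac{C\log\nu}{(1+\nu t)^{d/2}}\le Cr(t).$$

**Case (B).** Let $\mathcal L_k$ generate independent walks, and allow repeated sites. On distinct sites, neutral copying acts on $G$ as $\mathcal L_k$. There the source is at most $Ck(1+\nu s)^{-1/2}+Ck^2/R^2$. The first term comes from $\bar v-v$, and the second from $y\in\mathbf x$.

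If a site is repeated, the source is at most $Ck\nu$. Two walks started at distinct sites coincide at time $t-s$ with probability at most $CR^{-2}(1+\nu(t-s))^{-1}$. The total is at most $Ck^3(\nu^{-1/2}+R^{-2}\log\nu)\le Ck^3r(t)$.

**Case (C).** Let $\mathcal L_k$ generate coalescing walks. Let $\mu_{\mathbf x}$ be the law of their final partition $\pi$ of $\{1,\dots,k\}$. Define
$$F_t(\mathbf x)=\sum_\pi\mu_{\mathbf x}(\pi)F_t^\pi(\mathbf x),\qquad F_t^\pi(\mathbf x)=\prod_{B\in\pi}1\{i_a\text{ is constant on }B\}\,v_t^{i_{\min B}}(x_{\min B}).$$
If a site is repeated, $G$ and $F$ both vanish or both reduce to those of a shorter tuple. Let $\Delta$ be the least distance between distinct sites of $\mathbf x$. For distinct sites, the probability of any coalescence is at most $Ck^2/\Delta$. This also bounds the initial error.

If $\mathbf x'$ differs from $\mathbf x$ by one step, then
$$\|\mu_{\mathbf x'}-\mu_{\mathbf x}\|_1\le Ck^3/\Delta^2.\tag{3}$$
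To see this, assume $\Delta$ is large. Use the same moves in both systems, except that the differing coordinate moves independently until it agrees. This happens at a time $\tau$ with $\mathbb P(\nu\tau>t)\le Ct^{-1/2}$. By Doob's inequality at time $\tau\wedge(\Delta^2/\nu)$, some particle moves distance $\Delta/4$ before $\tau$ with probability at most $Ck/\Delta$. From that moment, either system has a coalescence with probability at most $Ck^2/\Delta$. This proves (3).

Since $\mathcal L_k\mu_{\mathbf x}(\pi)=0$, the only source arising from $\mathcal L_kF$ is the cross term in the product rule. By (3), it is at most $Ck^4\nu\Delta^{-2}(1+\nu s)^{-1/2}$.

In a reaction term, a merger of $x_a$ and $y$ contributes zero, because their types differ. So $F$ there equals $q$ times the product of the $v$'s, up to $O(k^2/\Delta)$. This matches the factor $q$ in $f$, and leaves a source of at most $Ck^3/\Delta+Ck(1+\nu s)^{-1/2}$.

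For the walks at time $t$, the kernel bound gives $\mathbb E\Delta^{-m}\le Ck^2(1+\nu t)^{-m/2}$ for $m=1,2$. Integrating, the total is at most $Ck^6(1+\nu t)^{-1/2}\log\nu\le Ck^6r(t)$. ∎

Below, $\|\cdot\|_p$ applied to a random variable is its $L^p$ norm. Suppose two solutions of the same equation have random initial data differing by $w$, and put $a(s)=\sup_y\|P_sw(y)\|_p$. By Duhamel and Gronwall, for $t\le2$,
$$\sup_y\|v_t(y)-v'_t(y)\|_p\le a(t)+C\int_0^ta(s)\,ds.\tag{4}$$

**Lemma 3.** For a tilted process with deterministic $\eta_0$ and $0\le r\le1$, let $\zeta=S_{r,r+1}\eta_r-S_{0,r+1}\eta_0$. For every $p\ge2$,
$$|\mathbb E\zeta(x)|\le CN^{-1}\log^3N,\qquad \|\zeta(x)\|_p\le C_pN^{-1/2}\log^3N.$$

*Proof.* Put $Y_t=S_{t,r+1}\eta_t(x)$ for $t\le r$. By Lemma 2, $Y_t$ is within $CN^{-1}\log^3N$ of the martingale $\mathbb E[\eta_{r+1}(x)\mid\mathcal F_t]$. This proves the first bound.

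For the second, cut $[0,r]$ into $\lceil N\rceil$ intervals of length $h\le1/N$. By Burkholder's inequality, it suffices to show $\|Y_{t+h}-Y_t\|_p\le C_pN^{-1}\log N$.

Let $w=\eta_{t+h}-S_{t,t+h}\eta_t$ and $1/N\le s\le2$. By Dynkin's formula, $P_sw(y)$ is $O(h)$ plus a martingale increment over time $h$. The jumps of this martingale are at most $C\|p_s\|_\infty\le C/(Ns)$. Its predictable quadratic variation grows at rate at most
$$C(\nu\|\nabla p_s\|_2^2+\|p_s\|_2^2)\ \text{ in (A)},\qquad C\nu\|p_s\|_2^2\ \text{ in (B) and (C)}.$$
Both rates are at most $C/(Ns^2)$. The Burkholder–Rosenthal inequality, together with the trivial bound for $s<1/N$, gives $\|P_sw(y)\|_p\le C_p\min\{1,(Ns)^{-1}\}$. Now apply (4). ∎

From now on, for the untilted process, put
$$u_n=S\eta_n,\qquad \zeta_{n+1}=u_{n+1}-Su_n,\qquad T=4\lceil N^{\rho_*/100}\rceil,\qquad\varepsilon=N^{-\rho_*/8}.$$
Lemma 1(1) gives $g(u_{n+1})\ge Pg(u_n)-C|\zeta_{n+1}|^{\rho_*}$. By Lemma 3 and Minkowski's inequality, the errors accumulated over $T$ steps are $\prec TN^{-\rho_*/2}$. So for each $y$ and each $n\le T$, w.o.p.,
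$$g(u_n(y))\ge P_ng(u_0)(y)-\varepsilon^3,\qquad Pg(u_n)(y)\ge P_{n+1}g(u_0)(y)-\varepsilon^3.\tag{5}$$

## 4. A strict drift in the band

Fix a deterministic $\eta_0$ and a site $x$. Let $X$ be an independent walk from $x$ with generator $\mathcal L$. Let $\ell^2$ be the variance of one coordinate of $X_T$, and put $Y=(X_T-x)/\ell$. Then $Y$ has mean zero, identity covariance and bounded exponential moments. In particular, $|Y|\le T$ w.o.p.

Fix a coordinate $j$. Put
$$\chi=\operatorname{sgn}(X^j_{T/2}-x^j),\qquad m=\mathbb Eg(u_0(X_T)),\qquad\sigma=\mathbb E[\chi\,g(u_0(X_T))].$$
Thus $m$ is the local mean of $g$, and $\sigma$ measures its local slope. Define the dissipation by
$$D_n=P_{T-n-1}V(u_n)(x),\qquad\mathcal D=\sum_{n<T}D_n,\qquad D=\mathbb E\min\{\mathcal D,1/T\}.$$

Over $T$ steps, noise can lower $g$ by about $T/N$ on average. The next lemma shows that the dissipation is much larger than this.

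**Lemma 4.** If $|m-b|\le4\kappa$, then
$$D\ge c\min\{T^2\sigma^2,T^{-16}\}+cT^{3/2}/N.$$

*Proof.* We may assume $D\le T^{-16}$. Replacing $\chi$ by $-\chi$ if necessary, we may also assume $\sigma\ge0$. Put $\Xi=D+1/N$. Since $\mathcal D\le2T$, we have $\mathbb E\mathcal D\le2T^2D$.

**Step 1: the field stays near one orbit.** Let $Z_n=u_n(X_{T-n})$, $U_0=\mathbb EZ_0$ and $U_t=\Phi_tU_0$. The Efron–Stein inequality for the unit-time increments of $X$ gives
$$\operatorname{Var}_X(Z_n)\le TD_n.\tag{6}$$
Hence $\mathbb E|Z_0-U_0|^2\le2T^3D=o(1)$, and so $|g(U_0)-b|\le5\kappa$.

Let $\xi_n=Z_{n+1}-\Phi_1Z_n$. With $y=X_{T-n-1}$,
$$\xi_n=\zeta_{n+1}(y)+[Su_n(y)-\Phi_1(Pu_n(y))]+[\Phi_1(Pu_n(y))-\Phi_1Z_n].$$
Lemmas 1(3) and 3 give $\mathbb E|\xi_n|^2\prec\mathbb ED_n+1/N$. Therefore $H=|Z_0-U_0|+\sum_{n<T}|\xi_n|$ satisfies $\mathbb EH^2\prec T^3\Xi$.

Suppose $H$ is below a small constant. By induction, all $Z_n$ lie in $\mathcal A$ and $|g(Z_n)-g(U_0)|\le CH$. The angles of $Z_n$ and $U_n$ then differ by at most $CTH$. So $|Z_n-U_n|\le CTH$. This bound is trivial for larger $H$. We conclude that
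$$\mathbb E|Z_n-U_n|^2\prec T^5\Xi\qquad(n\le T).\tag{7}$$

**Step 2: a resonant change of measure.** We detect the noise by a tilt, as in the Cramér–Rao inequality. Put
$$\gamma=N^{-1/2}T^{-5/4},\qquad k(t)=dg(U_t)f^*(U_t)=q\,g(U_0)(\rho_1U_t^0-\rho_0U_t^1).$$
The function $k$ is bounded, periodic and not identically zero. By compactness of $\mathcal A$, $\int_0^tk^2\ge ct-C$.

Let $h(y)=\pm\operatorname{sgn}(y^j-x^j)\,1\{|y-x|\le C_1\ell\}$, with the sign chosen for $\chi$. If $C_1$ is a large constant, the central limit theorem gives
$$\hat h(t):=\mathbb E[\chi\,h(X_{T-t})]\in[c,1]\qquad(0\le t\le T/2).$$

Tilt $\lambda_{10}$ by $\gamma h(y)k(t-1)$, and write $\tilde{\mathbb E}$ for the tilted expectation. Construct the process with separate Poisson clocks for each ordered pair of types. The tilt affects $O(\ell^d)$ sites.

- In (A), the affected clocks have total rate of order $1$ per site, and $\ell^d\asymp NT^{d/2}$.
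- In (B) and (C), they have total rate of order $\nu$ per site, and $\ell^d\asymp\nu NT^{d/2}$.

In every case, the likelihood ratio $\Gamma$ on $[0,T]$ satisfies
$$\log\mathbb E\Gamma^p\le C_p\gamma^2NT^{1+d/2}\le C_p.$$
In particular, $\Gamma\prec1$. So (7) and the bound $\mathbb E\mathcal D\prec T^2\Xi$ also hold under $\tilde{\mathbb E}$.

For $t\in[n,n+1)$, put $v_t=S_{n,t+1}\eta_n$, using the tilted equation. Then $|v_n-u_n|\le C\gamma$. Between integers,
$$\partial_tv=\mathcal Lv+f(v)+\gamma h\,k(t)f^*(v).$$
At integers, $v$ has jumps whose $\tilde{\mathbb E}$-means are $\prec1/N$, by Lemma 3. By Lemma 1(2) and (7),
$$\tilde{\mathbb E}|v_t(X_{T-t})-U_t|^2\le T^6\Xi\qquad(t\le T/2).\tag{8}$$

**Step 3: shear amplifies the response.** For $t\le T/2$, define
$$a(t)=\tilde{\mathbb E}[\chi\,v_t(X_{T-t})]=\tilde{\mathbb E}[\chi\,(P_{T/2-t}v_t)(X_{T/2})].$$
This vector is tangent to $\Sigma$, because $\mathbb E\chi=0$. When we differentiate, the $\mathcal L$ terms cancel. Expanding around $U_t$ and using (8) gives
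$$a'=Df(U_t)a+\gamma\hat h\,k\,f^*(U_t)+O(T^6\Xi).$$
The jumps of $a$ at integers are also $O(T^6\Xi)$.

Let $I=dg(U_t)a$ and $J=d\alpha(U_t)a$. Differentiating the identities $dg\cdot f=0$ and $d\alpha\cdot f=\omega(g)$, we obtain
$$I'=\gamma\hat hk^2+O(T^6\Xi),\qquad J'=\omega'(g(U_0))\,I+O(\gamma+T^6\Xi).$$
By (1), $I(0)=\sigma+O(\gamma+T^6\Xi)$. Hence
$$I(t)\ge\sigma+c\gamma t-C\gamma-CT^7\Xi.$$
Since $|\omega'|\ge c$ on the band, for every integer $0\le n<T/4$ we get
$$|J(n+T/4)-J(n)|\ge cT(\sigma+\gamma T)-CT^8\Xi.$$
Summing over $n$,
$$\sum_{n<T/2}|a(n)|\ge cT^2(\sigma+\gamma T)-CT^9\Xi.\tag{9}$$

**Step 4: the response forces dissipation.** By (6), $|a(n)|\le\tilde{\mathbb E}\sqrt{TD_n}+C\gamma$. So the left side of (9) is at most $T\,\tilde{\mathbb E}\sqrt{\mathcal D}+CT\gamma$.

We have $\sqrt{\mathcal D}\le\sqrt{\min\{\mathcal D,1/T\}}+\sqrt T\,\mathcal D$ and $\mathbb E\Gamma^2\le C$. Therefore $\tilde{\mathbb E}\sqrt{\mathcal D}\le C\sqrt D+T^3\Xi$. Combining this with (9),
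$$T(\sigma+\gamma T)\le C\sqrt D+CT^8(D+1/N).$$
Here $T^8D\le\sqrt D$ and $T^8/N=o(\gamma T^2)$. Thus $D\ge c(T^2\sigma^2+\gamma^2T^4)$. Since $\gamma^2T^4=T^{3/2}/N$, the lemma follows. ∎

Let $A$ be a large constant and put $\theta=A\log N$. The constants $c,C$ below do not depend on $A$, although the required size of $N$ does. We write $B(x,r)$ for the Euclidean ball.

**Proposition 5.** Suppose $|m-b|\le4\kappa$, and $g(u_0)\ge b-4\kappa$ on $B(x,2T\ell)$. Then
$$\mathbb Ee^{-\theta g(u_T(x))}\le\exp\Big(-\theta\big[m+c\min\{T^2\sigma^2,T^{-16}\}+cT^{3/2}/N\big]\Big).$$

*Proof.* We telescope:
$$g(u_T(x))-m=\sum_{n<T}P_{T-n-1}\big[g(u_{n+1})-Pg(u_n)\big](x).$$
Let $\iota_n=1\{Pg(u_n)\ge b-6\kappa\}$. By (5), w.o.p. $\iota_n=1$ on $B(x,T\ell)$ for all $n<T$. The sites outside this ball have negligible weight in the sum. Where $\iota_n=1$, Lemma 1(4) and (1) give
$$g(u_{n+1})-Pg(u_n)\ge cV(u_n)+dg(Su_n)\zeta_{n+1}-C|\zeta_{n+1}|^2.$$
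Define
$$\mathcal M=\sum_{n<T}P_{T-n-1}\Big[\iota_n\,dg(Su_n)\big(\zeta_{n+1}-\mathbb E[\zeta_{n+1}\mid\mathcal F_n]\big)\Big](x).$$
This is a sum of martingale differences. By Lemma 3, $\mathcal M\prec\sqrt{T/N}$, and for every $\delta>0$, w.o.p.,
$$g(u_T(x))-m\ge\mathcal M+c\mathcal D-N^\delta T/N.$$
Exponentiating, for every $\delta>0$ we have w.o.p.
$$e^{-\theta(g(u_T(x))-m)}\le1-\theta\mathcal M-c\theta\min\{\mathcal D,1/T\}+N^\delta T/N.$$
Both sides are always polynomially bounded in $N$, so the exceptional event contributes negligibly to expectations. Choose $\delta$ with $N^\delta=o(\sqrt T)$, take expectations, and apply Lemma 4. ∎

## 5. Good regions spread

The drift must now overcome an arbitrary configuration outside a ball. We run the exponential drift argument against a moving barrier. The slope term in Proposition 5 pays for the curvature of the barrier.

Put $L=\lceil2N^2\ell\rceil$, $n_*=\lceil5N^3\rceil$ and $t_*=n_*T$.

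**Proposition 6.** Suppose $g(u_0)\ge b-\kappa$ on $B(0,L)$. Then w.o.p. both of the following hold:

- $g(u_{t_*})\ge b-\kappa/2$ on $B(0,2L)$;
- $g(u_{nT}(0))\ge b-3\kappa$ for all $n\le n_*$.

*Proof.* Put $K=\sqrt A\log N$. Define a decreasing $C^1$ function $\psi$ and the barriers $\varphi_n$, for $n\le n_*$, by
$$\psi(r)=\begin{cases}b+K^{-1}\log(1-K\varepsilon r),&r\le0,\\ b-1+e^{-\varepsilon r},&r\ge0,\end{cases}\qquad\varphi_n(y)=\psi\Big(\frac{|y|}\ell-N^2-\frac nN\Big).$$
For large $A$, these satisfy:

- $b-1\le\varphi_n\le b+3/\sqrt A\le b+\kappa$, and $\varphi_{n+1}\le\varphi_n+1/N$;
- $\varphi_0\le0$ off $B(0,L)$, and every $\varphi_n\le0$ off $B(0,4L)$;
- $\varphi_n(0)\ge b$, and $\varphi_{n_*}\ge b$ on $B(0,2L)$.

Let
$$W_n(y)=\exp\big(\theta[\varphi_n(y)-g(u_{nT}(y))]\big).$$
Then $W_0\le e^{2\kappa\theta}$. Let $\tau$ be the first $n$ with $\sup_yW_n(y)>e^{3\kappa\theta}$. We claim that on $\{\tau>n\}$,
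$$\mathbb E[W_{n+1}(x)\mid\mathcal F_{nT}]\le(1-1/N)\,P_TW_n(x)+1.\tag{10}$$

This is trivial if $\varphi_{n+1}(x)\le0$, so assume $\varphi_{n+1}(x)>0$. Condition on $\mathcal F_{nT}$, and use the notation of Section 4 started from time $nT$. Let $r$ be the argument of $\psi$ in $\varphi_n(x)$. Let $\mathbf e=x/|x|$, or any unit vector if $x=0$. On $\{|Y|\le T\}$,
$$\varphi_n(X_T)=\psi(r+\mathbf e\cdot Y)+O(1/N).\tag{11}$$
Indeed, if $|x|\ge N^2\ell/2$, then $|X_T|/\ell=|x|/\ell+\mathbf e\cdot Y+O(T^2/N^2)$. Otherwise $|\psi'|\le C/N^2$ on the relevant range.

Choose $j$ with $|\mathbf e^j|\ge1/\sqrt3$, and put $\sigma_\varphi=\mathbb E[\chi\,\varphi_n(X_T)]$. For a centred random variable $Z$, Jensen's inequality applied to its negative part gives
$$\mathbb Ee^Z\ge1+\mathbb E[e^{-Z_-}-1+Z_-]\ge1+c\min\{1,(\mathbb E|Z|)^2\}.$$
Apply this to the centred version of $\log W_n(X_T)$, and use $\mathbb E|Z|\ge|\mathbb E\chi Z|$. We get
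$$\log P_TW_n(x)\ge\theta\big(\mathbb E\varphi_n(X_T)-m\big)+c\min\{1,\theta^2(\sigma_\varphi-\sigma)^2\}.\tag{12}$$

*Case $r>T$.* Since $\varphi_{n+1}(x)>0$, we have $e^{-\varepsilon r}\ge c$. Then (11) gives $\mathbb E\varphi_n(X_T)\ge\varphi_n(x)+c\varepsilon^2$. By (5) and (12),
$$\log\frac{\mathbb EW_{n+1}(x)}{P_TW_n(x)}\le\theta\big(1/N+2\varepsilon^3-c\varepsilon^2\big)\le-2/N.$$

*Case $r\le T$.* Since $\varepsilon T\to0$ and $\tau>n$, we have $g(u_{nT})\ge b-3\kappa-o(1)$ on $B(x,2T\ell)$. In particular, $m\ge b-4\kappa$. If $m>b+4\kappa$, then (5) gives $\mathbb EW_{n+1}(x)\le1$. Otherwise Proposition 5 applies.

Let $w=-\psi'(r)\le\varepsilon$. On $[r-T,r+T]$ we have $|\psi''|\le K(\psi')^2$ almost everywhere. Since $K\varepsilon T\to0$, it follows that $|\psi''|\le2Kw^2$ there.

By symmetry, $\mathbb E[\chi Y^i]=0$ for $i\ne j$, while $\mathbb E[\chi Y^j]\ge c$. Taylor's formula in (11) now gives
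$$\mathbb E\varphi_n(X_T)\ge\varphi_n(x)-CKw^2-C/N,\qquad cw-C/N\le|\sigma_\varphi|\le C\varepsilon.$$
Either $|\sigma|\ge|\sigma_\varphi|/2$ or $|\sigma_\varphi-\sigma|\ge|\sigma_\varphi|/2$. Also $\theta\le T^2$ and $\theta^2\varepsilon^2=o(T^{-16})$. In both cases,
$$\theta\min\{T^2\sigma^2,T^{-16}\}+\min\{1,\theta^2(\sigma_\varphi-\sigma)^2\}\ge\theta^2\sigma_\varphi^2/4.$$
Proposition 5 and (12) therefore give
$$\log\frac{\mathbb EW_{n+1}(x)}{P_TW_n(x)}\le\theta\Big[(CK-c\theta)w^2+\frac{C-cT^{3/2}}N\Big]\le-\frac2N,$$
because $\theta/K=\sqrt A$ is large. This proves (10).

By induction from (10),
$$\sup_y\mathbb E[W_n(y);\tau\ge n]\le(1-1/N)^nN^{2\kappa A}+N.$$
Only sites in $B(0,4L)$ can trigger $\tau$. Markov's inequality and a union bound give $\mathbb P(\tau\le n_*)\le N^{C-\kappa A}$. At $n=n_*$, the right side above is at most $2N$. Hence
$$\mathbb P\Big(\tau>n_*,\ \min_{B(0,2L)}g(u_{t_*})<b-\kappa/2\Big)\le N^{C-\kappa A/2}.$$
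The statement of the proposition does not involve $A$, and $A$ can be arbitrarily large. ∎

## 6. Proof of the Theorem

### Blocks

We use a block construction of Bramson–Durrett type (see [5]). Call $z$ *good* for $\eta$ if every $\eta'$ that agrees with $\eta$ on $B(z,2L)$ satisfies $g(S\eta')\ge b-\kappa$ on $B(z,L)$. This is a local property. It forces all three types to be present in $B(z,2L)$, since $g(S\eta')=0$ if $\eta'$ lacks a type.

We have $|S\eta-S\eta'|\le CP|\eta-\eta'|$. So changes outside $B(z,2L)$ affect $S\eta$ on $B(z,L)$ by $o(1)$. This gives two facts.

- If $z$ is good at time $jt_*$, then w.o.p. every site of $B(z,L)$ is good at time $(j+1)t_*$. This follows from Proposition 6.
- Suppose the initial types are independent, with mean $u^\circ$ satisfying $g(u^\circ)>b$. Then each site is initially good w.o.p. Indeed, $\|P_s(\eta_0-u^\circ)(y)\|_p\le C_p\|p_s\|_2\le C_p(Ns)^{-1/2}$. So (4) gives $S\eta_0(y)-\Phi_1u^\circ\prec N^{-1/2}$.

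Start from such a product measure. All rates and ranges, and $t_*$, are polynomial in $N$. So there is an integer $M\le N^C$ such that, w.o.p., no chain of clock rings connects $B(z,3L)$ to the outside of $B(z,ML)$ within time $t_*$.

Say that an *error* occurs at $(z,j)$ if $z$ is good at time $jt_*$ and, during the next period of length $t_*$, either such a chain occurs or the conclusion of the first fact fails. Given the past, an error has negligible probability. It also depends only on the clocks touching $B(z,ML)$ during that period.

Call $(z,k)$ *closed* if an error occurs at $(MLz+jL\mathbf e,\ kM+j)$ for some $0\le j<M$ and some lattice unit vector $\mathbf e$. Also call $(z,0)$ closed if $MLz$ is not initially good. All other pairs are *open*. If $(z,k)$ is open and $MLz$ is good at time $kMt_*$, then $MLz'$ is good at time $(k+1)Mt_*$ for every nearest neighbour $z'$ of $z$.

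Points $z$ at sup-distance at least $5$ use disjoint clocks. Given a finite set $F$ of pairs, pass to such a separated subset and condition successively in time. This gives
$$\mathbb P(\text{every pair in }F\text{ is closed})\le\delta^{|F|},\qquad\text{where }\delta\to0\text{ as }N\to\infty.\tag{13}$$

Take a self-avoiding lattice path $(z_i)$. Consider oriented percolation on the pairs $(i,k)$ with $i+k$ even, with edges $(i,k)\to(i\pm1,k+1)$. Goodness propagates along open paths from level $0$.

We use the standard contour argument [13, §10], which needs only (13). Surround each site of a cluster by a diamond. At least half the edges of a blocking contour face a closed site, and each closed site is counted at most twice. So a contour of length $s$ forces at least $s/4$ specified sites to be closed. There are at most $C3^s$ contours of length $s$ from a given starting point.

### Part 2

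Choose $b<1/3=g(1/3,1/3,1/3)$. Goodness and errors are local, so (13) holds on large tori. The torus contains a path of $m\ge cn^d$ blocks, where $c$ now depends on $N$.

If no open path reaches level $k$, then a contour crosses the strip of width $m$ below that level. This has probability at most
$$C(k+1)\sum_{s\ge m-1}3^s\delta^{s/4}\le C(k+1)e^{-2m}.$$
Take $k=\lceil e^m\rceil$. A good site requires all three types, and extinct types never return. This proves part 2.

### Part 1

Start from the product measure with densities $\rho$, and let the path be a coordinate axis. For even $k$, the probability that no open path from level $0$ reaches $(0,k)$ is at most
$$\delta+C\sum_{s\ge4}s\,3^s\delta^{s/4}=o(1).$$
Apply the first fact at most $2M$ more times. We find that $0$ is good at time $jt_*$ with probability $1-o(1)$, uniformly in $j$.

Put $\bar g(t)=\mathbb Eg(S\eta_t(0))$. Proposition 6 gives $\bar g(nT)\ge b-3\kappa-o(1)$ for all $n$. Lemma 1(1), Lemma 3 and translation invariance give $\bar g(t+r)\ge\bar g(t)-N^{-\rho_*/3}$ for $0\le r\le1$. Since $TN^{-\rho_*/3}\to0$,
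$$\bar g(t)\ge b-4\kappa>0\qquad\text{for all }t\ge0.$$

The process is Feller, and $\eta\mapsto g(S\eta(0))$ is continuous. So any Cesàro limit $\mu$ of the laws of $\eta_t$ is stationary and translation invariant, and it satisfies
$$\int g(S\eta(0))\,d\mu\ge b-4\kappa.$$
The integrand vanishes on the absorbing event that some type is absent. Conditioning $\mu$ on the complement of this event therefore preserves stationarity, translation invariance and the inequality. Under a translation-invariant law, a type that is present almost surely occurs infinitely often. This proves coexistence.

Finally, by stationarity and Lemma 2, the density vector of the conditioned measure $\mu$ is $\int S\eta(0)\,d\mu+o(1)$. By concavity, $g$ of this vector is at least $b-4\kappa-o(1)$. We may choose $b$ arbitrarily close to $g(\rho)$ and $\kappa$ arbitrarily small. Since $\rho$ is the unique maximiser of $g$, a diagonal choice gives densities tending to $\rho$. ∎

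## References

1. R. Abta, M. Schiffer, N. M. Shnerb. Amplitude-dependent frequency, desynchronization, and stabilization in noisy metapopulation dynamics. *Phys. Rev. Lett.* 98 (2007). arXiv:cond-mat/0608108.
2. M. Bramson, D. Griffeath. Flux and fixation in cyclic particle systems. *Ann. Probab.* 17 (1989), 26–45.
3. J. T. Cox, R. Durrett, E. Perkins. Voter model perturbations and reaction diffusion equations. *Astérisque* 349 (2013).
4. R. Durrett. Mutual invadability implies coexistence in spatial models. *Mem. Amer. Math. Soc.* 156 (2002).
5. R. Durrett. Coexistence in stochastic spatial models. *Ann. Appl. Probab.* 19 (2009), 477–496.
6. R. Durrett. Spatial evolutionary games with small selection coefficients. *Electron. J. Probab.* 19 (2014).
7. R. Durrett, S. Levin. Spatial aspects of interspecific competition. *Theor. Popul. Biol.* 53 (1998), 30–43.
8. E. Foxall, H. Lyu. Clustering in the three and four color cyclic particle systems in one dimension. *J. Stat. Phys.* 171 (2018).
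9. T. Friedrich, A. Göbel, N. Klodt, M. S. Krejca, M. Pappik. Analysis of the survival time of the SIRS process via expansion. arXiv preprint, 2022.
10. B. Hajek. Hitting-time and occupation-time bounds implied by drift analysis with applications. *Adv. Appl. Probab.* 14 (1982), 502–525.
11. A. De Masi, P. A. Ferrari, J. L. Lebowitz. Reaction-diffusion equations for interacting particle systems. *J. Stat. Phys.* 44 (1986), 589–644.
12. T. M. Liggett. *Interacting Particle Systems*. Springer, 1985.
13. R. Durrett. Oriented percolation in two dimensions. *Ann. Probab.* 12 (1984), 999–1040.
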